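\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\1}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Exact rates of dynamical localization]{Exact rates of dynamical localization and resonant tunnelling in the multidimensional Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

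\begin{abstract}
We consider the Anderson model $H$ on $\Z^d$, in any dimension and with a sufficiently regular single-site density, on an energy interval $I$ where the fractional moments of the Green function $G$ decay exponentially. We prove that dynamical localization in expectation has an exact rate: for every $p>0$,
\[
\log\E\Big[\sup_t\big|\langle\delta_x,e^{-itH}\1_I(H)\delta_0\rangle\big|^p\Big]
=-\inf_{E\in I}\mu_{p\wedge1}(x;E)+o(|x|).
\]
Here $\mu_s(\cdot\,;E)$, $s<1$, is a norm which we show to be the exact decay rate of $\E|G(0,x;E)|^s$, and $\mu_1=\lim_{s\uparrow1}\mu_s$. The same formula holds for the eigenfunction correlator. We also prove that the $q$-th moment of the Landauer conductance between two electrodes decays at the rate $\mu_{2q\wedge1}$. Above the thresholds $p=1$ and $q=1/2$ the rates are produced by rare resonances. For the uniform distribution on $[-\lambda,\lambda]$ the dynamical rate per lattice step is $\log\lambda-\log\log\lambda+O(1)$. At strong disorder it is therefore strictly smaller than the almost sure rate of decay.
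\end{abstract}
\subjclass[2020]{Primary 82B44, 47B80; Secondary 60H25, 81Q10}
\maketitle

\section{Introduction}

Our subject is the spatial decay, uniformly in time, of solutions to the random Schr\"odinger equation
\begin{equation}\label{eq:H}
i\partial_tu=Hu,\qquad (Hu)(x)=\sum_{y\sim x}u(y)+V_xu(x),\quad x\in\Z^d.
\end{equation}
The sum runs over nearest neighbours, and the $V_x$ are independent with a common density $\rho$. Let $I$ be an interval in which $H$ has simple pure point spectrum, with normalized eigenfunctions $\psi_E$. The decay is measured by the maximal transition amplitude and by the eigenfunction correlator,
\begin{equation}\label{eq:TC}
\cT(x)=\sup_{t\in\R}\big|\langle\delta_x,e^{-itH}\1_I(H)\delta_0\rangle\big|,
\qquad
\cC(x)=\sum_{E\in I}|\psi_E(0)\psi_E(x)|.
\end{equation}
They satisfy $\cT\le\cC\le1$. The bound $\E\,\cC(x)\le Ce^{-c|x|}$ is called exponential dynamical localization in expectation. In dimension one it goes back to Kunz and Souillard \cite{KS} (see \cite{GZ} for singular distributions). In higher dimensions it holds wherever the fractional moment method of Aizenman and Molchanov applies \cite{AM,A,ASFH,AW}, in particular at strong disorder.

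These results are one-sided. Jitomirskaya and Kr\"uger \cite{JK} introduced the \emph{decay rate in expectation}. Its upper and lower versions $\gamma_\pm$ are the upper and lower limits of $-|x|^{-1}\log\E\,\cC(x)$. Jitomirskaya, Kr\"uger and Liu \cite{JKL} proved that both equal the Lyapunov exponent for the supercritical almost Mathieu operator with Diophantine frequency; see also \cite{GYZ}. They asked how $\gamma_\pm$ are related to the Lyapunov exponent in the Anderson model. They also pointed out where the difficulty lies: a lower bound on $\E\,\cC(x)$ is a delocalization statement, and resonances must be exploited to prove it.

An older question of the same kind concerns the mean transparency of a disordered barrier. Lifshitz and Kirpichenkov \cite{LK} argued that it is determined by rare resonant configurations. Pendry, MacKinnon and Roberts \cite{PMR} argued that all integer moments of the conductance have the same dependence on length. In dimension one the decay rate of the mean transmission was studied rigorously by Marchenko, Molchanov and Pastur \cite{MP,MMP}, who related it to a negative moment of the solution of the Cauchy problem.

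For $d\ge2$ there is no transfer matrix of fixed size. To our knowledge it has not been shown that $\gamma_+=\gamma_-$, or that the mean conductance has a decay rate. Exact rates for moments of the Green function are known in two other settings. Below the spectrum $G$ is, up to sign, a sum of positive path weights, and subadditivity applies \cite{Z,F}. On trees $G$ factorizes along the unique path, and Aizenman and Warzel \cite{AWtree} used the resulting moment exponents and their limit as $s\uparrow1$ to study delocalization. Inside the spectrum on $\Z^d$ we have neither positivity nor factorization.

We determine these rates in every dimension, throughout the regime of fractional moment localization. The assumption on $\rho$, condition \textbf{(A)} below, covers the uniform, Gaussian and Cauchy laws. Table \ref{tab} collects the results.

\begin{table}[ht]
\begin{tabular}{llll}
\toprule
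\textbf{quantity}&\textbf{order}&\textbf{exact rate}&\textbf{statement}\\
\midrule
$\E|G(0,x;E)|^s$&$0<s<1$&$\mu_s(x;E)$&Theorem \ref{thm:mu}\\
\midrule
$\E\,\cT(x)^p$, \ $\E\,\cC(x)^p$&$0<p<1$&$\inf_{E\in I}\mu_p(x;E)$&Theorem \ref{thm:dyn}\\
&$p\ge1$&$\inf_{E\in I}\mu_1(x;E)$&\\
\midrule
$\E\,g(A,B)^q$&$0<q<1/2$&$\min_{a\in A,\,b\in B}\mu_{2q}(a-b;E)$&Theorem \ref{thm:cond}\\
&$q\ge1/2$&$\min_{a\in A,\,b\in B}\mu_1(a-b;E)$&\\
\bottomrule
\end{tabular}
\medskip
\caption{Leading term of minus the logarithm of each quantity. The $\mu_s(\cdot\,;E)$ are norms, $\mu_1=\lim_{s\uparrow1}\mu_s$, and $g(A,B)$ is the conductance \eqref{eq:g} between electrodes $A$ and $B$ embedded in the medium.}\label{tab}
\end{table}

Three features of this picture deserve comment.

(1) The case $p=1$ gives $\gamma_+=\gamma_-$ along every ray and identifies the common value.

(2) The rates stop depending on the order of the moment at $p=1$ and at $q=1/2$. In fact, on the exponential scale $\E\,\cT(x)$ is the probability that a particle started at $0$ arrives at $x$ with an amplitude of order one (Theorem \ref{thm:dyn}(b)).

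(3) For the uniform law on $[-\lambda,\lambda]$ the rate in expectation is $\log\lambda-\log\log\lambda+O(1)$ per lattice step, while the almost sure rate is at least $\log\lambda-O(1)$ (Theorem \ref{thm:strong}). Thus the equality of the two rates found in \cite{JKL} fails for the strongly disordered Anderson model in every dimension.

The norms $\mu_s$ are constructed in Section \ref{sec:mu}. Sections \ref{sec:upper} and \ref{sec:lower} bound the correlator and the conductance from above and from below by fractional moments. Section \ref{sec:final} combines these bounds and treats specific cases.

We finish with a description of the method. We work under the law of the potential tilted by $|G(0,x)|^s$. This law is concentrated on exponentially rare configurations, but its single-site conditional distributions are H\"older continuous uniformly in $x$. This is a form of the decoupling lemma of \cite{AM,ASFH}. Under any such law $-\log|G|$ obeys the triangle inequality up to errors of order one, and this replaces positivity. Independence is recovered by resampling the potential, a device used for upper bounds in \cite{AENSS}. For the lower bounds we insert small patches of typical potential into a tilted sample and tune one site in each patch. A patch at each endpoint produces a resonant pair of the kind described by Mott \cite{M}. A single patch at a suitable midpoint produces the resonant tunnelling of \cite{LK}.

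\section{Preliminaries}

\subsection{The model and its Green function}
We write $\PP$ for the law of $V$, $|x|$ for the Euclidean norm, and $\br x=1+|x|$. The following two conditions are assumed throughout.
\begin{itemize}
\item[\textbf{(A)}] $\rho(v)\le C/(1+v^2)$. The support of $\rho$ is an interval, possibly unbounded, and $\rho$ is bounded away from zero on compact subsets of its interior.
\item[\textbf{(L)}] $I$ is a bounded open interval contained in the almost sure spectrum $\supp\rho+[-2d,2d]$. For some $s\in(0,1)$ and $C,c>0$,
\[
\E\big|\langle\delta_0,(H-E-i\eta)^{-1}\delta_x\rangle\big|^s\le Ce^{-c|x|},\qquad E\in I,\ \eta\in(0,1],\ x\in\Z^d.
\]
\end{itemize}
Constants $C,c>0$ may change from line to line. Until the end of Section \ref{sec:upper} they depend only on $d$, $\rho$, $I$, the constants in \textbf{(L)}, and the orders of the moments involved.

Let $H_\Lambda$ be the restriction of $H$ to $\Lambda\subset\Z^d$. We use the standard a priori bound (\cite{AM}, \cite[Chapter 8]{AW}): if the $V_x$ are independent with densities bounded by $\rho_\infty$, then
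\begin{equation}\label{eq:apriori}
\E\big|\langle\delta_x,(H_\Lambda-\zeta)^{-1}\delta_y\rangle\big|^s\le C(s,\rho_\infty),\qquad 0<s<1,
\end{equation}
for nonreal $\zeta$, and also for real $\zeta$ when $\Lambda$ is finite. By H\"older's inequality, \textbf{(L)} therefore holds for every $s\in(0,1)$.

Fix $E\in I$. The norm $\|(H-E-i\eta)^{-1}\delta_x\|$ increases as $\eta\downarrow0$ and has a bounded $s$-th moment. By the spectral theorem, almost surely $H-E$ is injective and every $\delta_x$ lies in its range. Put
\[
G_x=(H-E)^{-1}\delta_x\in\ell^2(\Z^d),\qquad G(x,y)=G(x,y;E)=G_x(y).
\]
This kernel is real and symmetric, and it is the limit of the resolvent kernel as $\eta\downarrow0$. By Fatou's lemma,
\begin{equation}\label{eq:M}
M_s(x;E):=\E|G(0,x;E)|^s\le Ce^{-c|x|}.
\end{equation}
We drop $s$ and $E$ when they are fixed. Note that $M(-x)=M(x)$. Almost surely each $G_x$ decays exponentially and $V$ grows at most polynomially, so the sums below converge absolutely.

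For two such potentials $V,V'$ we have the resolvent identity
\begin{equation}\label{eq:res}
G(x,y)-G'(x,y)=\sum_wG'(x,w)(V'_w-V_w)G(w,y).
\end{equation}
In particular, adding $\xi$ to $V_z$ changes $G(x,y)$ into
\begin{equation}\label{eq:rank}
G(x,y)-\frac{\xi\,G(x,z)G(z,y)}{1+\xi\,G(z,z)}.
\end{equation}
If $Z\subset\Z^d$, $x\in Z$ and $y\notin Z$, then $G(x,y)=\langle G_x,[H,\1_Z]G_y\rangle$. Hence
\begin{equation}\label{eq:green}
|G(x,y)|\le\sum_{(u,w)\in\partial Z}|G(x,u)|\,|G(w,y)|,
\end{equation}
where $\partial Z$ is the set of ordered pairs of neighbours exactly one of which lies in $Z$.

Finally, let $G^\Lambda=(H_\Lambda-E)^{-1}$ for finite $\Lambda$. For $x,y\in\Lambda$ the difference $G^\Lambda(x,y)-G(x,y)$ is the sum of $G(x,u)G^\Lambda(w,y)$ over neighbours $u\notin\Lambda$, $w\in\Lambda$. By \eqref{eq:apriori}, \eqref{eq:M} and the Cauchy--Schwarz inequality, its moment of order $s/2$ tends to zero as $\Lambda$ increases to $\Z^d$ through centred cubes. Interpolating with \eqref{eq:apriori}, we get
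\begin{equation}\label{eq:vol}
\E|G^\Lambda(x,y)-G(x,y)|^s\to0,\qquad 0<s<1.
\end{equation}

\subsection{Regular laws}
Fix $s\in(0,1)$ and $E\in I$. A law $\Q$ of the potential is called \emph{regular} if $\Q\ll\PP$ and its single-site conditional distributions satisfy
\begin{equation}\label{eq:reg}
\Q\big(V_z\in S\mid V_w,\ w\ne z\big)\le C_0\Big(\int_S\frac{dv}{1+v^2}\Big)^{1-s}
\end{equation}
for all $z$ and all Borel sets $S$. The constant $C_0$ is fixed in the next lemma. If $V^1,V^2$ are independent and have regular laws, then so does the \emph{spliced} potential equal to $V^1$ on a deterministic set and to $V^2$ elsewhere.

For finite nonempty $A,B\subset\Z^d$ let $X=\max_{a\in A,\,b\in B}|G(a,b)|$. The law \emph{tilted by $X$} is $d\Q=X^s\,d\PP/\E X^s$. Lemma \ref{lem:tails}, applied to $\PP$, will show that $X>0$ almost surely.

\begin{lemma}\label{lem:tilt}
There is $C_0=C_0(s,\rho)$ for which $\PP$ and all the tilted laws are regular.
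\end{lemma}

\begin{proof}
Write $V_z=\tan\theta$. By \textbf{(A)}, $\theta$ has a bounded density under $\PP$, so $\PP$ is regular. Fix the other coordinates. By \eqref{eq:rank}, the entries $G(a,b)$ are ratios of linear forms in $(\cos\theta,\sin\theta)$ with a common denominator. Choosing the numerator of largest Euclidean norm, we find $r,\theta_0,\theta_1$ with
\[
r|\cos(\theta-\theta_0)|\le X\le\frac r{|\cos(\theta-\theta_1)|}.
\]
The conditional mean of $X^s$ is thus at least $cr^s$. So the conditional density of $\theta$ under $\Q$ is at most $C|\cos(\theta-\theta_1)|^{-s}$. Its integral over a set of measure $m$ is at most $Cm^{1-s}$, which is \eqref{eq:reg}.
\end{proof}

If $\Q$ is tilted by $X$, then for $F,Y\ge0$ and $\varepsilon>0$,
\begin{equation}\label{eq:tilt}
\E F=\E X^s\cdot\E_\Q[FX^{-s}],\qquad
\Q(Y\ge\varepsilon X)\le\varepsilon^{-s}\,\frac{\E Y^s}{\E X^s}.
\end{equation}
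These formulas remain true when $F$ and $Y$ also depend on further independent potentials. The symbol $\E$ without a subscript always refers to the untilted product measure.

\begin{lemma}\label{lem:tails}
There are $\beta,C>0$ such that, under every regular law and for all $t\ge1$ and all sites, each of the following events has probability at most $Ct^{-\beta}$:
\begin{itemize}
\item[(a)] $|V_x|>t$;
\item[(b)] $|G(x,z)G(z,y)|>t|G(x,y)|$;
\item[(c)] $|G(x,y)|>t$;
\item[(d)] $|G(x,y)|<1/t$, where $|x-y|\le1$;
\item[(e)] $|G(x,y)|>t|G(x,y')|$, where $y\sim y'$.
\end{itemize}
The bound for \textup{(b)} also holds conditionally on $(V_w)_{w\ne z}$.
\end{lemma}

\begin{proof}
Part (a) is immediate from \eqref{eq:reg}.

(b) Let $f(v)$ be the value of $G(x,y)$ when $V_z=v$. By \eqref{eq:rank}, $f$ is a ratio of two affine functions and $f'=-G(x,z)G(z,y)$. If $f\equiv0$ the event is empty. Otherwise $|f'/f|\le|v-v_1|^{-1}+|v-v_2|^{-1}$ for some $v_1,v_2\in\R$. The event thus confines $V_z$ to a set of length at most $8/t$, and \eqref{eq:reg} applies.

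(c) Outside two events of type (b) we have $G(x,x)^2\le t|G(x,x)|$ and $G(x,y)^2\le t|G(x,x)|$. Hence $|G(x,y)|\le t$.

(d) Let $x\sim y$, and let $h(u,w)$ be the matrix of $H-E$. For any function $\chi$,
\[
\sum_{u,w}h(x,u)\,G(u,w)\,(\chi(u)-\chi(w))\,h(w,y)=\chi(y)-\chi(x).
\]
Only sites in $U=\{u:|u-x|\le1\text{ or }|u-y|\le1\}$ contribute. Suppose that $|V_x|,|V_y|\le t$, and take for $\chi$ an indicator function. Then every partition of $U$ separating $x$ from $y$ has sites $u,w$ on opposite sides with $|G(u,w)|\ge ct^{-2}$. So $x$ and $y$ are joined by a chain of fewer than $4d$ such pairs. Outside the events (b) for triples in $U$, this gives $|G(x,y)|\ge(ct^{-3})^{4d}$ and $|G(x,x)|\ge G(x,y)^2/t$. Now replace $t$ by a small power of $t$ and decrease $\beta$.

Part (e) follows from (b) for the triple $x,y,y'$, with $y$ as the middle point, and from (d).
\end{proof}

By (d) and (e), all entries of $G$ are almost surely nonzero. Summing along a lattice path, we also get
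\begin{equation}\label{eq:lip}
\E_\Q\Big|\log\frac{|G(x,y)|}{|G(x,y')|}\Big|\le C|y-y'|
\end{equation}
for every regular $\Q$ and all $x,y,y'$.

Fix an integer $k>d/\beta$ and put
\[
S(x,D)=\sum_{w\in D}\br w^{2k}|G(x,w)|,\qquad D\subset\Z^d.
\]
A prime or a superscript on $V$ is inherited by $G$ and $S$.

\begin{lemma}\label{lem:splice}
Let $V,V'$ be defined on one probability space, have regular laws, and agree outside $D$. For $t\ge1$, with probability at least $1-Ct^{-\beta}$, we have for all $x,y$
\[
|G(x,y)|\le t\br x^k\br y^k,\qquad |G(x,y)-G'(x,y)|\le2t^2\br y^kS'(x,D).
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:tails}(a),(c) and a union bound give the first inequality, together with $|V_w|,|V'_w|\le t\br w^k$ for all $w$. Insert these bounds into \eqref{eq:res}.
\end{proof}

\subsection{Spectral averaging}
For a site $z$ define
\[
\sigma_z=V_z-\frac1{G(z,z)},\qquad \varphi_z=\frac{G_z}{G(z,z)}.
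\]
By \eqref{eq:rank}, neither depends on $V_z$. When $V_z$ is replaced by $v$, the Green function becomes
\begin{equation}\label{eq:tune}
\widetilde G(x,y)=G(x,y)+\varphi_z(x)\varphi_z(y)\Big(\frac1{v-\sigma_z}-G(z,z)\Big).
\end{equation}
Thus $\sigma_z$ is the value of $V_z$ at which $E$ becomes an eigenvalue, and $\varphi_z$ is the eigenfunction.

We recall two results of Simon and Wolff \cite{SW}; see also \cite[Chapter 5]{AW}. Fix the potential outside $z$, and let $\nu_v$ be the spectral measure of $\delta_z$ when $V_z=v$. First, $\int\nu_v\,dv$ is Lebesgue measure. Second, if $\delta_z$ is in the range of $H-E$ for almost every $E\in I$, then $\nu_v$ is pure point in $I$ for Lebesgue almost every $v$. By Fubini's theorem this hypothesis holds almost surely. So the spectrum of $H$ in $I$ is almost surely pure point, and it is simple by \cite{Si}.

Let $E$ be an energy at which $G$ is defined and $G(z,z)\ne0$. If $E$ is an atom of $\nu_v$, with eigenfunction $\psi$, then $(H-E)\psi=(V_z-v)\psi(z)\delta_z$. Hence $\psi$ is a multiple of $\varphi_z$ and $v=\sigma_z(E)$. The measure $\nu_v(dE)\,dv$ on $I\times\R$ is therefore carried by the graph of $\sigma_z$, and its $E$-marginal is Lebesgue measure. It follows that for every Borel $F\ge0$,
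\begin{equation}\label{eq:SA}
\E\sum_{E\in I}\psi_E(z)^2\,F\big(|\psi_E(0)\psi_E(x)|\big)
=\int_I\E\Big[\rho(\sigma_z)\,F\Big(\frac{|\varphi_z(0)\varphi_z(x)|}{\|\varphi_z\|^2}\Big)\Big]dE.
\end{equation}

\subsection{Notation}
For $u\in\R^d$, $[u]$ is the coordinatewise integer part and $|u|_1$ is the $\ell^1$ norm. When a large parameter $n$ is present, $X\preceq Y$ means $X\le\exp((\log n)^C)\,Y$ with a deterministic constant $C$. We write $X\asymp Y$ if $X\preceq Y\preceq X$. An event holds \emph{with overwhelming probability} if its complement has probability $O(n^{-j})$ for every $j$, uniformly in the sites and sets involved.

\section{The decay rate of fractional moments}\label{sec:mu}

\subsection{Preliminary estimates}
We begin with the dependence of $M_s(x)$ on $x$ and $s$.

\begin{lemma}\label{lem:M}
We have $|\log M(x)-\log M(y)|\le C|x-y|$ and $M(x)\ge ce^{-C|x|}$. For $s<s'<1$,
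\[
M_s(x)^{s'/s}\le M_{s'}(x)\le CM_s(x).
\]
\end{lemma}

\begin{proof}
Let $\Q$ be tilted by $|G(0,x)|$. Jensen's inequality and \eqref{eq:lip} give
\[
M(y)/M(x)=\E_\Q|G(0,y)/G(0,x)|^s\ge e^{-C|x-y|}.
\]
Also $M(0)\ge c$ by Lemma \ref{lem:tails}(d). The bound $M_s^{s'/s}\le M_{s'}$ is Jensen's inequality. For the last bound, tilt with exponent $s'$. Then $M_s(x)/M_{s'}(x)=\E_\Q|G(0,x)|^{s-s'}\ge c$ by Lemma \ref{lem:tails}(c).
\end{proof}

For a unit vector $e$ and $L\ge1$ consider the half-space sum
\[
a_e(L)=\sum_{x:\,e\cdot x\ge L}M(x).
\]
It is nonincreasing in $L$, and $a_{-e}=a_e$. By \eqref{eq:M} and Lemma \ref{lem:M},
\[
c\exp(-CL)\le a_e(L)\le C\exp(-cL),\qquad a_e(L)\le Ca_e(L+1).
\]
For a large constant $K$ we therefore have $\sum_{|x|>KL}\br x^{2k}M(x)\le a_e(L)/2$. This has two consequences. First, there is a site $x_L$ with
\begin{equation}\label{eq:xL}
e\cdot x_L\ge L,\qquad|x_L|\le KL,\qquad M(x_L)\ge cL^{-d}a_e(L).
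\end{equation}
Second, since $(\sum b_i)^s\le\sum b_i^s$ for $b_i\ge0$,
\begin{equation}\label{eq:S}
\E S(x,D)^s\le C(\br xL)^{2k}a_e(L)\qquad\text{if }D\subset\{w:e\cdot(w-x)\ge L\}.
\end{equation}

\begin{lemma}\label{lem:sub}
For $L,L'\ge2$ we have $a_e(L+L')\le(L+L')^Ca_e(L)a_e(L')$.
\end{lemma}

\begin{proof}
Put $n=L+L'$ and $x=x_n$, and let $V$ have the law tilted by $X=|G(0,x)|$. Set
\[
D_1=\{w:e\cdot w\ge L-1\},\qquad D_2=\{w:e\cdot w\le L+1\}.
\]
Take two further independent potentials with law $\PP$. For $j=1,2$, let $V^j$ equal the $j$-th of them on $D_j$ and equal $V$ elsewhere. By Lemma \ref{lem:splice}, with probability at least $1/2$ we have, for all $u,w\in D_1\cap D_2$,
\[
|G(0,u)|\le C\br u^kS^1(0,D_1),\qquad
|G(x,w)|\le C\br w^k\min\big\{S^2(x,D_2),\br x^k\big\}.
\]
Apply \eqref{eq:green} with $Z=\{u:e\cdot u<L\}$. Both sites of each pair in $\partial Z$ lie in $D_1\cap D_2$. On the above event, for any $K'\ge1$,
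\[
X\le Y:=C(K'n)^{2k}S^1(0,D_1)\,S^2(x,D_2)+Cn^kS\big(0,\{|u|>K'n\}\big).
\]
So $M(x)\le2\,\E Y^s$ by \eqref{eq:tilt}. Under the untilted measure $V^1$ and $V^2$ have law $\PP$. They are independent because $D_1\cup D_2=\Z^d$. By \eqref{eq:S}, the $s$-th moment of the first term of $Y$ is at most $(K'n)^Ca_e(L-1)a_e(L'-1)$. That of the second is at most $Cn^k\exp(-cK'n)$, which is less than $a_e(L)a_e(L')$ for a large constant $K'$. Now use \eqref{eq:xL}.
\end{proof}

The next lemma goes in the opposite direction. Its hypothesis ensures that $G(0,p)$, under the tilted law, is insensitive to the potential well beyond $p$.

\begin{lemma}\label{lem:glue}
There is a constant $C_1$ with the following property. Let $n\ge2$ and $1\le b\le n$. Let $p,q\in\Z^d$ satisfy
\[
|y|\le n,\qquad e\cdot y\ge0,\qquad M(y)\ge n^{C_1}a_e(e\cdot y+b),\qquad\text{for }y=p,q.
\]
Then $M(p+q)\ge\exp(-C_1b)\,M(p)M(q)$.
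\end{lemma}

\begin{proof}
Choose $r\in\Z^d$ with $e\cdot r\ge2b$ and $|r|\le Cb$. Put $x=p+r+q$ and $D=\{w:e\cdot w\ge e\cdot p+b\}$. Let $V^1,V^2$ be independent, with laws tilted by $X_1=|G^1(0,p)|$ and $X_2=|G^2(x,p+r)|$. Let $V$ equal $V^1$ outside $D$ and $V^2$ on $D$. Denote the joint law by $\Q$.

Every $w\notin D$ satisfies $e\cdot(x-w)\ge e\cdot q+b$. Fix a large constant $t$. By \eqref{eq:tilt}, \eqref{eq:S} and the hypothesis, each of the events
\[
2t^2\br p^kS^1(0,D)\ge X_1/2,\qquad 2t^2\br{p+r}^kS^2(x,D^c)\ge X_2/2
\]
has probability at most $n^{C-C_1}$. If $C_1$ is large, Lemma \ref{lem:splice} then gives, with probability at least $3/4$,
\[
|G(0,p)|\ge X_1/2,\qquad|G(x,p+r)|\ge X_2/2.
\]
The law of $V$ is regular. By Lemma \ref{lem:tails}(b), \eqref{eq:lip} and Markov's inequality, with probability at least $3/4$,
\[
|G(0,x)|\ge c\,|G(0,p+r)G(p+r,x)|\ge\exp(-Cb)\,|G(0,p)G(p+r,x)|.
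\]
Under the untilted measure $V$ has law $\PP$. Therefore
\[
M(x)=M(p)M(q)\,\E_\Q\Big[\Big(\frac{|G(0,x)|}{X_1X_2}\Big)^s\Big]\ge\exp(-Cb)\,M(p)M(q).
\]
Lemma \ref{lem:M} allows us to replace $x$ by $p+q$.
\end{proof}

\subsection{Existence of the rate}
For half-spaces the two lemmas determine the decay up to a power.

\begin{proposition}\label{prop:half}
For every unit vector $e$ there is $m(e)=m(-e)\in[c,C]$ such that
\[
\big|\log a_e(L)+m(e)L\big|\le C\log L,\qquad L\ge2.
\]
\end{proposition}

\begin{proof}
It suffices to consider large $L$. Let $f(L)=\log a_e(L)+4C\log L$, with $C$ from Lemma \ref{lem:sub}. If $8\le L\le L'\le2L$, then $(L+L')^5\le(LL')^4$, so $f(L+L')\le f(L)+f(L')$. Splitting $j$ into $\lfloor j/2\rfloor$ and $\lceil j/2\rceil$, we get $f(jL)\le jf(L)$ by induction. As $a_e$ is monotone,
\[
\limsup_{t\to\infty}t^{-1}\log a_e(t)\le f(L)/L,\qquad L\ge8.
\]
Thus $t^{-1}\log a_e(t)$ has a limit $-m(e)$, and $f(L)\ge-m(e)L$.

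For the other bound take $p=q=x_L$, $n=KL$ and $b=C'\log L$. For large $L$, Lemma \ref{lem:sub} and \eqref{eq:xL} give
\[
a_e(e\cdot p+b)\le(2L)^Ca_e(L)a_e(b)\le L^C\exp(-cb)\,M(p).
\]
If $C'$ is large, Lemma \ref{lem:glue} applies, and $a_e(2L)\ge M(2p)\ge L^{-C}a_e(L)^2$. Iterating, we obtain
\[
-m(e)L=\lim_{j\to\infty}2^{-j}\log a_e(2^jL)\ge\log a_e(L)-C\sum_{i\ge0}2^{-i-1}\log(2^iL).\qedhere
\]
\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{thm:mu}
For $s\in(0,1)$ and $E\in I$, the formula $\mu_s(x;E)=\sup_{|e|=1}m(e)\,e\cdot x$ defines a norm on $\R^d$ with the following properties.
\begin{itemize}
\item[(a)] $M_s(x;E)\le C\br x^C\exp(-\mu_s(x;E))$, with $C$ independent of $E$.
\item[(b)] $\log M_s(x;E)=-\mu_s(x;E)+o(|x|)$ as $|x|\to\infty$.
\item[(c)] $\mu_s\le\mu_{s'}\le(s'/s)\mu_s$ for $s<s'<1$. Consequently $\mu_1=\lim_{s\uparrow1}\mu_s$ is a norm, and $\mu_s\le\mu_1\le\mu_s/s$.
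\item[(d)] For each $s\in(0,1]$, the functions $E\mapsto\mu_s(x;E)$, $|x|=1$, are uniformly equicontinuous on $I$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\mu=\mu_s(\cdot\,;E)$. It is a norm because $m$ is even and $c\le m\le C$.

(a) If $e\cdot x\ge2$, then $M(x)\le a_e(e\cdot x)\le|x|^C\exp(-m(e)\,e\cdot x)$. If $e\cdot x<2$, then $M(x)\le C\exp(-m(e)\,e\cdot x)$ trivially. Optimize over $e$.

(b) Call $u\in\R^d$ \emph{attained} if $t^{-1}\log M([tu])\to-\mu(u)$ as $t\to\infty$. By Lemma \ref{lem:M} the attained vectors form a closed cone. By the same lemma and compactness, it suffices to show that every $u$ with $\mu(u)=1$ is attained.

Let $\mathcal K$ be the unit ball of $\mu$. On $\mathcal K$ we have $m(e)\,e\cdot u\le1$. Put
\[
F_e=\{u\in\mathcal K:\ m(e)\,e\cdot u=1\}.
\]
By \eqref{eq:xL} and Proposition \ref{prop:half}, $M(x_L)\ge L^{-C}\exp(-m(e)L)$. So (a) gives $\mu(x_L)\le m(e)L+O(\log L)$. Since $e\cdot x_L\ge L$, every limit point of $x_L/(m(e)L)$ lies in $F_e$. Thus $F_e$ is nonempty and is the face of $\mathcal K$ exposed by $e$. If $F_e=\{u\}$, then $x_L/(m(e)L)\to u$, and $u$ is attained by Lemma \ref{lem:M} and (a). Hence all exposed points of $\mathcal K$ are attained. So are all extreme points, since they are limits of exposed points by Straszewicz's theorem \cite[Theorem 18.6]{R}.

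Every $u$ with $\mu(u)=1$ lies in some $F_e$, and is a convex combination of extreme points of $\mathcal K$ belonging to $F_e$. It remains to show that if $u,v$ are nonzero attained vectors in the cone over $F_e$, then $u+v$ is attained. On this cone $\mu$ is the linear function $m(e)\,e\cdot x$. Take $p=[tu]$, $q=[tv]$ and $b=\varepsilon t$ with $\varepsilon\in(0,1)$. By Proposition \ref{prop:half},
\[
a_e(e\cdot y+b)/M(y)\le\exp(-m(e)\varepsilon t+o(t)),\qquad y=p,q.
\]
For large $t$, Lemma \ref{lem:glue} applies with $n$ a fixed multiple of $t$. It gives
\[
\log M(p+q)\ge-t\mu(u+v)-C_1\varepsilon t-o(t).
\]
Let $\varepsilon\downarrow0$. The matching upper bound is (a).

(c) This follows from (b) and Lemma \ref{lem:M}.

(d) Let $s<1$. By \eqref{eq:res} with $V'-V$ constant,
\[
|G(0,x;E)-G(0,x;E')|\le|E-E'|\sum_w|G(0,w;E')|\,|G(w,x;E)|.
\]
The sum has a bounded moment of order $s/2$. Interpolating with \eqref{eq:M} at an exponent larger than $s$, we get $|M(x;E)-M(x;E')|\le C|E-E'|^c$ for all $x$. Take $L=c'\log(1/|E-E'|)$ with $c'$ small, and let $|E-E'|$ be small. By the lower bound in Lemma \ref{lem:M}, $M(x;E)/M(x;E')\in[1/2,2]$ for $|x|\le KL$. The values of $a_e(L)$ at the two energies then differ by a factor of at most $4$. By Proposition \ref{prop:half}, the two values of $m(e)$ differ by at most $CL^{-1}\log L$. This proves (d) for $s<1$. By (c), the convergence $\mu_s\to\mu_1$ is uniform for $E\in I$ and $|x|=1$, so (d) holds for $s=1$ too.
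\end{proof}

\section{The upper bounds}\label{sec:upper}

\subsection{The eigenfunction correlator}
Bounds on the correlator in terms of fractional moments go back to \cite{A}. We need a version with the same exponent on both sides.

\begin{proposition}\label{prop:upper}
For $s\in(0,1)$ we have $\E\,\cC(x)^s\le C\br x^d\int_IM_s(x;E)\,dE$.
\end{proposition}

\begin{proof}
Fix $E,y,z$ and condition on the potential outside $z$. By Lemma \ref{lem:tails}(a),(b), with conditional probability at least $1/2$,
\[
|G(0,y)|\ge c\,|G(0,z)G(z,y)|=c\,\frac{|\varphi_z(0)\varphi_z(y)|}{(V_z-\sigma_z)^2}\ge c\,\frac{|\varphi_z(0)\varphi_z(y)|}{1+\sigma_z^2}.
\]
Since $\rho(\sigma_z)\le C(1+\sigma_z^2)^{-s}$, it follows that
\[
\E\big[\rho(\sigma_z)|\varphi_z(0)\varphi_z(y)|^s\big]\le CM(y).
\]
We use this with $y=x$ and with $y=z$, noting that $\|\varphi_z\|\ge\max\{1,|\varphi_z(x)|\}$. Summing \eqref{eq:SA} over $z$, with $F(r)=r^s$, gives
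\[
\E\,\cC(x)^s\le\E\sum_{E\in I}|\psi_E(0)\psi_E(x)|^s\le C\int_I\sum_z\min\{M(x;E),M(z;E)\}\,dE.
\]
By \eqref{eq:M} and Lemma \ref{lem:M}, the terms with $|z|>C\br x$ add up to at most $M(x;E)$.
\end{proof}

\subsection{The conductance}
Let $A,B\subset\Z^d$ be finite, nonempty and disjoint. We regard them as electrodes, each site of which is coupled with a fixed strength $\kappa>0$ to a wide-band lead. The Landauer conductance at energy $E\in I$ is
\begin{equation}\label{eq:g}
g=g(A,B)=4\kappa^2\sum_{a\in A,\,b\in B}\ \lim_{\eta\downarrow0}\big|\langle\delta_a,(H-E-i\eta-i\kappa\1_{A\cup B})^{-1}\delta_b\rangle\big|^2.
\end{equation}
Let $\Gamma$ be the matrix $(G(x,y))_{x,y\in A\cup B}$, let $\Gamma_{AB}$ be its $A\times B$ block, and let $\|\cdot\|_2$ denote the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:g}
We have $g\le|A|$ and
\[
\frac{2\kappa\|\Gamma_{AB}\|_2}{1+\kappa^2\|\Gamma\|^2}\le g^{1/2}\le2\kappa\|\Gamma_{AB}\|_2.
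\]
\end{lemma}

\begin{proof}
Put $R=(1-i\kappa\Gamma)^{-1}$. By the resolvent identity, the limiting kernel in \eqref{eq:g} equals $R\Gamma$ on $A\cup B$. The matrix $U=1+2i\kappa R\Gamma=2R-1$ is symmetric and unitary, and $g=\|U_{AB}\|_2^2\le|A|$. Moreover,
\[
[\1_A,U]=2i\kappa R\,[\1_A,\Gamma]\,R,\qquad\|[\1_A,U]\|_2^2=2g,\qquad\|[\1_A,\Gamma]\|_2^2=2\|\Gamma_{AB}\|_2^2.
\]
It remains to use $\|R\|\le1$ and $\|R^{-1}\|^2=1+\kappa^2\|\Gamma\|^2$.
\end{proof}

\section{The lower bounds}\label{sec:lower}

In this section $E\in I$ is fixed, and constants may also depend on $E$ and $\kappa$.

\subsection{Patches of typical potential}
A site $z$ can be brought into resonance only if $\sigma_z$ lies in the support of $\rho$. The next lemma shows that this has positive probability. Its proof adapts Wegner's argument for the positivity of the density of states \cite{W,HM}.

\begin{lemma}\label{lem:wegner}
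There is a compact interval $J$ in the interior of $\supp\rho$ with $\PP(\sigma_0\in J)>0$.
\end{lemma}

\begin{proof}
Choose $v_-<v_+$ in the interior of $\supp\rho$ with $|E-v_\pm|<2d$. Choose $\varepsilon>0$ so that $J=[v_--\varepsilon,v_++\varepsilon]$ also lies in the interior. Let $U$ be a cube of side $l$ and let $\Lambda\supset U$ be finite. Let $V^-,V^+$ agree outside $U$, where they have the original distribution. On $U$ let them be conditioned to take values in $[v_--\varepsilon,v_-]$ and in $[v_+,v_++\varepsilon]$, respectively.

Removing the edges between $U$ and $\Lambda\setminus U$ is a perturbation of rank $O(l^{d-1})$. The adjacency matrix of $U$ has at least $cl^d$ eigenvalues in $(E-v_+,E-v_-)$ when $l$ is large. So for a fixed large $l$, the operator $H_\Lambda$ has strictly more eigenvalues below $E$ with $V^-$ than with $V^+$.

Raise the potential from $V^-$ to $V^+$ one site at a time. At some step, say at $z\in U$, $\det(H_\Lambda-E)$ vanishes for a value of $V_z$ in $J$. This determinant is almost surely a nonconstant affine function of $V_z$, with zero $\sigma_z^\Lambda=V_z-1/G^\Lambda(z,z)$. The laws of the intermediate potentials have densities with respect to $\PP$ that are bounded independently of $\Lambda$. Hence $\sum_{z\in U}\PP(\sigma_z^\Lambda\in J)\ge c$. By \eqref{eq:vol}, $\sigma_z^\Lambda\to\sigma_z$ in probability. As $J$ is closed, translation invariance gives the claim.
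\end{proof}

We fix such a $J$ and a compact neighbourhood $J'$ of $J$ on which $\rho\ge c$.

Let $n$ be large and put $\tau=\exp(\log^2n)$. By Lemma \ref{lem:tails}, under any regular law the following holds with overwhelming probability. For all sites of norm at most $n^2$, with $y\sim y'$,
\begin{equation}\label{eq:good}
\begin{gathered}
|G(x,y)|\le\tau,\qquad|G(x,x)|\ge1/\tau,\\
|G(x,z)G(z,y)|\le\tau|G(x,y)|,\qquad|G(x,y)|\le\tau|G(x,y')|.
\end{gathered}
\end{equation}

Both constructions below start from a potential $V'$ tilted by $X=\max_{A\times B}|G'|$, where $A,B\subset\{|x|\le n\}$, and from independent potentials with law $\PP$. Under the untilted measure these potentials, and all potentials spliced from them, have law $\PP$. Also $\E X^s\ge ce^{-Cn}$. Let $\cB=\{x:|x|\le K_1n\}$ with $K_1$ a large constant. By \eqref{eq:tilt}, \eqref{eq:M} and \eqref{eq:good}, for each of these potentials we have with overwhelming probability
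\begin{equation}\label{eq:far}
\tau^{-1}(\E X^s)^{1/s}\le X\le\tau,\qquad S(x,\cB^c)\le e^{-n}X\quad\text{for all }|x|\le n.
\end{equation}

To \emph{refresh} a potential at $z$ means to replace it on $D=\{w:|w-z|\le\log^3n\}$ by an independent potential $V^\circ$ with law $\PP$.

\begin{lemma}\label{lem:refresh}
Let $V'$ have a regular law, let $z\in\cB$, and let $V$ be obtained by refreshing $V'$ at $z$. Put $\epsilon_n=\exp(-c\log^3n)$ with $c$ small. With overwhelming probability, for all $y\in\cB$,
\[
|G(y,z)|\asymp|G'(y,z)|,\qquad|G(z,y)-G^\circ(z,y)|\le\epsilon_n,
\]
and $|G^\circ(z,y)|\le\epsilon_n$ if $y\notin D$.
\end{lemma}

\begin{proof}
Each site of $D$ is joined to $z$ by a path of at most $d\log^3n$ steps. So \eqref{eq:good} gives $S'(y,D)\preceq|G'(y,z)|$. Lemma \ref{lem:splice} with $t=\tau$ then gives $|G(y,z)|\preceq|G'(y,z)|$. The same argument applies with $V$ and $V'$ exchanged.

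Next, $V$ and $V^\circ$ agree outside $D^c$, and $\E S^\circ(z,D^c)^s\le n^C\exp(-c\log^3n)$. The remaining claims follow from Markov's inequality and Lemma \ref{lem:splice}, after decreasing $c$.
\end{proof}

\subsection{A resonant pair}
Put
\[
\Phi(x)=\frac{|\varphi_0(x)|}{\|\varphi_0\|^2}=\frac{|G(0,x)|\,|G(0,0)|}{\|G_0\|^2}.
\]
This is the argument of $F$ on the right-hand side of \eqref{eq:SA} when $z=0$.

\begin{proposition}\label{prop:pair}
There is $c_0=c_0(E)>0$ such that for every $s\in(0,1)$, as $n=|x|\to\infty$,
\[
\E\big[\rho(\sigma_0)\Phi(x)^s\big]\succeq M_s(x),\qquad
\E\big[\rho(\sigma_0)\1_{\{\Phi(x)\ge c_0\}}\big]\succeq M_s(x)^{1/s}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:wegner} there is $R\ge1$ with
\[
\PP\big(\sigma_0\in J,\ |G(0,0)|\ge2/R,\ \|G_0\|\le R/2\big)>0.
\]
Let $V'$ be tilted by $X=|G'(0,x)|$. Obtain $V$ by refreshing $V'$ at $0$ and at $x$, using two independent potentials. The two patches are disjoint, so Lemma \ref{lem:refresh} can be applied to the two steps in either order. Together with \eqref{eq:far}, it shows that with overwhelming probability $G_0$ and $G_x$ are within $o(1)$, in $\ell^2$, of the corresponding vectors for the two fresh potentials. Hence, with probability at least $c$, we have \eqref{eq:far},
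\[
|G(0,x)|\asymp X,\qquad|G(0,x)|\le2\epsilon_n,
\]
and, for $z=0$ and $z=x$,
\[
\dist(\sigma_z,J)=o(1),\qquad|G(z,z)|\ge1/R,\qquad\|G_z\|\le R.
\]
Call this event $\Omega$. On $\Omega$ we have $\rho(\sigma_0)\ge c$ and $\Phi(x)\succeq X$. The first claim follows from \eqref{eq:tilt}.

For the second claim we tune $V_x$. Work on $\Omega$ and put $r=|\varphi_x(0)|$. Then $X\preceq r\le2R\epsilon_n$ and $\|\varphi_x\|\le R^2$. Replace $V_x$ by any $v\in[\sigma_x+r,\sigma_x+2r]$; this interval lies in $J'$. By \eqref{eq:tune},
\[
|\widetilde G(0,x)|=\frac r{v-\sigma_x}\ge\frac12,\qquad
\widetilde G(0,0)=G(0,0)+O(r),\qquad
\|\widetilde G_0\|\le R+2R^2.
\]
So for the new potential $\sigma_0\in J'$ and $\Phi(x)\ge c_0$, where $c_0$ depends only on $R$. Let $F$ be the integral of $\rho(\sigma_0)\1_{\{\Phi(x)\ge c_0\}}$ over $V_x$ against the density $\rho$. We have shown that $F\ge cr\succeq X$ on $\Omega$. By \eqref{eq:tilt} and \eqref{eq:far},
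\[
\E F\succeq M_s(x)\,\E_\Q\big[X^{1-s}\1_\Omega\big]\succeq M_s(x)^{1/s}.\qedhere
\]
\end{proof}

\subsection{A resonant well between the electrodes}
A resonance gives a large conductance only if it is coupled about equally to the two electrodes. The main step in the next proof is to find a site with this property.

\begin{proposition}\label{prop:well}
Let $s\in(0,1)$ and $q>0$. Let $A,B\subset\{|x|\le n\}$ be nonempty and disjoint, and put $N=\E\max_{A\times B}|G|^s$. Then, uniformly in $A$ and $B$,
\[
\E\,g^{s/2}\succeq N,\qquad\E\,g^q\succeq N^{1/s}.
\]
\end{proposition}

\begin{proof}
Let $V'$ have the law $\Q$ tilted by $X=\max_{A\times B}|G'|$. By Lemma \ref{lem:g} and \eqref{eq:good}, its conductance satisfies $g^{1/2}\succeq X$ with overwhelming probability. The first claim follows from \eqref{eq:tilt}.

If $\Q(X\ge1/\tau)\ge1/2$, the same argument gives $\E g^q\succeq N$. Since $N\le Cn^{2d}$, this implies the second claim. So assume that $\Q(X<1/\tau)\ge1/2$.

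\smallskip\noindent\textsc{Finding a balanced site.}
Put
\[
f_A(u)=\max_{a\in A}|G'(a,u)|,\qquad f_B(u)=\max_{b\in B}|G'(u,b)|,\qquad Z=\{u:f_A(u)\ge f_B(u)\}.
\]
Suppose that $X<1/\tau$, and that $G'$ satisfies \eqref{eq:good}, \eqref{eq:far} and the first bound of Lemma \ref{lem:splice} with $t=\tau$. For $a\in A$ we have $f_A(a)\ge1/\tau>X\ge f_B(a)$. Thus $A\subset Z$, and similarly $B\cap Z=\emptyset$.

Apply \eqref{eq:green} to a pair $(a,b)$ at which the maximum $X$ is attained. By \eqref{eq:far}, the terms with $u\notin\cB$ contribute at most $X/2$. So some $(u,w)\in\partial Z$ with $u\in\cB$ satisfies
\[
f_A(u)f_B(w)\ge cn^{-d}X.
\]
By \eqref{eq:good}, each of $f_A,f_B$ changes by a factor of at most $\tau$ between $u$ and $w$, and $f_A(u)f_B(u)\le\tau X$. The ratio $f_A/f_B$ is at least $1$ at one of $u,w$ and less than $1$ at the other. Therefore $f_A(u)\asymp f_B(u)\asymp X^{1/2}$.

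There are $O(n^d)$ possible values of $u$. Hence there is a deterministic $z\in\cB$ such that
\begin{equation}\label{eq:mid}
f_A(z)\asymp f_B(z)\asymp X^{1/2}
\end{equation}
has probability at least $cn^{-d}$.

\smallskip\noindent\textsc{Tuning it.}
Obtain $V$ by refreshing $V'$ at $z$. The event $\sigma_z^\circ\in J$ has a fixed positive probability and is independent of \eqref{eq:mid}. By Lemma \ref{lem:refresh}, there is an event $\Omega$ of probability at least $cn^{-d}$ on which \eqref{eq:good} and \eqref{eq:far} hold for $V$, and
\[
\dist(\sigma_z,J)\le\tau^2\epsilon_n,\qquad
t_A:=\max_A|\varphi_z|\asymp X^{1/2},\qquad t_B:=\max_B|\varphi_z|\asymp X^{1/2}.
\]
Work on $\Omega$ and put $r=t_At_B/\tau^5$. Since $t_A,t_B\le\tau^2$, we have $X\preceq r\le1/\tau$. Replace $V_z$ by any $v\in[\sigma_z+r,\sigma_z+2r]\subset J'$. By \eqref{eq:tune} and \eqref{eq:good},
\[
\Big|\widetilde G(x,y)-\frac{\varphi_z(x)\varphi_z(y)}{v-\sigma_z}\Big|\le2\tau^3,\qquad x,y\in A\cup B.
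\]
Hence $\max_{A\times B}|\widetilde G|\ge\tau^5/2-2\tau^3\ge1$. All entries of $\widetilde G$ on $A\cup B$ have modulus at most
\[
2\tau^3+\tau^5\max\{t_A/t_B,\,t_B/t_A\}\preceq1.
\]
By Lemma \ref{lem:g} the new conductance is $\succeq1$. So the integral $F$ of $g^q$ over $V_z$ against $\rho$ satisfies $F\succeq r\succeq X$ on $\Omega$. By \eqref{eq:tilt} and \eqref{eq:far},
\[
\E g^q=\E F\succeq N\,\E_\Q\big[X^{1-s}\1_\Omega\big]\succeq N^{1/s}.\qedhere
\]
\end{proof}

\section{Exact rates and specific cases}\label{sec:final}

\subsection{Dynamical localization}
For $p>0$ put $\gamma_p(x)=\inf_{E\in I}\mu_{p\wedge1}(x;E)$. The following is our main result.

\begin{theorem}\label{thm:dyn}
Let $d\ge1$ and assume \textbf{\textup{(A)}} and \textbf{\textup{(L)}}.
\begin{itemize}
\item[(a)] For every $p>0$, as $|x|\to\infty$,
\[
\log\E\,\cT(x)^p=-\gamma_p(x)+o(|x|),\qquad\log\E\,\cC(x)^p=-\gamma_p(x)+o(|x|).
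\]
\item[(b)] For every $\varepsilon>0$ there is $c>0$ such that for all sufficiently large $|x|$,
\[
\big|\log\PP(\cT(x)\ge c)+\gamma_1(x)\big|\le\varepsilon|x|.
\]
\end{itemize}
\end{theorem}

\begin{proof}
\textsc{The upper bounds.}
Let $s<1$ and $s\le p$. Since $\cT\le\cC\le1$, Proposition \ref{prop:upper} and Theorem \ref{thm:mu}(a) give
\[
\E\,\cT(x)^p\le\E\,\cC(x)^p\le\E\,\cC(x)^s\le C\br x^Ce^{-\gamma_s(x)}.
\]
If $p<1$, take $s=p$. If $p\ge1$, use $\gamma_s\ge s\gamma_1$ and let $s\uparrow1$. The upper bound in (b) follows from Markov's inequality.

\smallskip\noindent\textsc{The lower bounds.}
For an eigenvalue $E\in I$, the time average of $e^{itE}\langle\delta_x,e^{-itH}\1_I(H)\delta_0\rangle$ is $\psi_E(0)\psi_E(x)$. Thus $\cT(x)\ge|\psi_E(0)\psi_E(x)|$. Since $\sum_E\psi_E(0)^2\le1$, formula \eqref{eq:SA} gives
\begin{equation}\label{eq:low}
\E F(\cT(x))\ge\int_I\E\big[\rho(\sigma_0)F(\Phi(x))\big]\,dE
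\end{equation}
for every nondecreasing $F\ge0$.

Fix $\varepsilon>0$. Let $I_j$ be the set of $E\in I$ such that
\[
\E\big[\rho(\sigma_0)\1_{\{\Phi(x)\ge1/j\}}\big]\ge\exp\big(-\mu_1(x;E)-\varepsilon|x|\big)\qquad\text{for all }|x|\ge j.
\]
These sets increase to $I$. This follows from Proposition \ref{prop:pair} with $s$ close to $1$ and from Theorem \ref{thm:mu}(b),(c). By Theorem \ref{thm:mu}(d) there is $\delta>0$ such that, for every $x$, the set
\[
\{E\in I:\mu_1(x;E)\le\gamma_1(x)+\varepsilon|x|\}
\]
has measure at least $2\delta$. Choose $j$ with $|I\setminus I_j|<\delta$. Then \eqref{eq:low} yields
\[
\PP(\cT(x)\ge1/j)\ge\delta\exp\big(-\gamma_1(x)-2\varepsilon|x|\big),\qquad|x|\ge j.
\]
As $\varepsilon$ is arbitrary, this proves (b), and (a) for $p\ge1$. For $p<1$, repeat the argument with $F(r)=r^p$ and with $\mu_p$ in place of $\mu_1$, using the first bound of Proposition \ref{prop:pair}.
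\end{proof}

\subsection{Tunnelling between electrodes}
The conductance is treated at a single energy.

\begin{theorem}\label{thm:cond}
Assume \textbf{\textup{(A)}} and \textbf{\textup{(L)}}, and fix $E\in I$, $\kappa>0$ and $q>0$. As $n\to\infty$, uniformly over nonempty disjoint sets $A,B\subset\{x\in\Z^d:|x|\le n\}$,
\[
\log\E\,g(A,B)^q=-\min_{a\in A,\,b\in B}\mu_{2q\wedge1}(a-b;E)+o(n).
\]
\end{theorem}

\begin{proof}
Let $s<1$, $s\le2q$, and let $N$ be as in Proposition \ref{prop:well}. It lies between $\max_{a,b}M_s(a-b)$ and $Cn^{2d}$ times this maximum. So Theorem \ref{thm:mu}(b) gives $\log N=-\min_{a,b}\mu_s(a-b)+o(n)$. By Lemma \ref{lem:g},
\[
\E g^q\le|A|^{q-s/2}\,\E g^{s/2}\le n^CN.
\]
If $q<1/2$, take $s=2q$ and use the first bound of Proposition \ref{prop:well}. If $q\ge1/2$, use the second bound and let $s\uparrow1$.
\end{proof}

\begin{example}[Parallel plates]
Let $A=\{0\}\times\{-n,\dots,n\}^{d-1}$ and $B=A+ne_1$. The norms $\mu_s$ are invariant under coordinate reflections, so by convexity the minimum in Theorem \ref{thm:cond} is attained at $b-a=ne_1$. Hence
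\[
\E g^q=\exp\big(-n\mu_1(e_1;E)+o(n)\big)\qquad\text{for every }q\ge1/2.
\]
This is the behaviour predicted in \cite{PMR}, on the exponential scale and for the present type of contacts. On the other hand, apply Markov's inequality with $q=s/2<1/2$ and use $\mu_s/s\ge\mu_1$. For every $\varepsilon>0$ this gives $g\le\exp(-2n\mu_1(e_1;E)+\varepsilon n)$ with probability tending to one. So the conductance of a typical sample decays at least twice as fast as the mean.
\end{example}

\subsection{Strong disorder}
In the last theorem the interval $I$ is the interior of the whole spectrum, so that $\1_I(H)$ is almost surely the identity.

\begin{theorem}\label{thm:strong}
Let $\rho$ be the uniform density on $[-\lambda,\lambda]$ and let $I=(-\lambda-2d,\lambda+2d)$. There are $\lambda_0$ and $C$, depending only on $d$, such that for $\lambda\ge\lambda_0$ condition \textbf{\textup{(L)}} holds and
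\[
\big|\gamma_1(x)-(\log\lambda-\log\log\lambda)\,|x|_1\big|\le C|x|_1.
\]
In contrast, almost surely $\cC(x)\le\exp(-(\log\lambda-C)|x|_1)$ for all but finitely many $x$.
\end{theorem}

\begin{proof}
In this proof constants depend only on $d$. We use the following bound from \cite[Section 3]{Sch}: if $\theta_s=2d/((1-s)\lambda^s)<1$, then
\[
\E\big|\langle\delta_0,(H-\zeta)^{-1}\delta_x\rangle\big|^s\le\theta_s^{|x|_1}\qquad\text{for all nonreal }\zeta.
\]
It gives \textbf{(L)} and $\gamma_s(x)\ge|x|_1\log(1/\theta_s)$. With $s=1-1/\log\lambda$, as in \cite{Sch}, we obtain the lower bound on $\gamma_1\ge\gamma_s$. With $s=1/2$, Theorem \ref{thm:dyn}(a) and the Borel--Cantelli lemma give the almost sure bound.

For the upper bound on $\gamma_1$ take $E=0$. Let $\pi$ be a shortest lattice path from $0$ to $x$, with $l=|x|_1+1$ vertices. Let $\Q$ be the product law under which $V_u$ has density $1/(v\log\lambda)$ on $[1,\lambda]$ for $u\in\pi$, and density $\rho$ otherwise. Both densities are at most $2/(1+|v|)$. Consequently $\Q(|V_u-\alpha|<\varepsilon(1+|V_u|))\le C\varepsilon$ for all real $\alpha$ and $\varepsilon>0$, and
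\[
\E_\Q\log\frac{|V_u-\alpha|}{1+|V_u|}\ge-C.
\]
Let $\Lambda\supset\pi$ be finite and $u\in\Lambda\setminus\pi$. The entry $G^{\Lambda\setminus\{u\}}(0,x)$ is a nonzero rational function of the potential, as one sees by sending the values off $\pi$ to infinity. By the Schur complement formula, almost surely
\[
G^\Lambda(0,x)=G^{\Lambda\setminus\{u\}}(0,x)\,\frac{V_u-\alpha}{V_u-\sigma},\qquad
\sigma=\sum_{w,w'\in\Lambda:\ w,w'\sim u}G^{\Lambda\setminus\{u\}}(w,w'),
\]
where $\alpha$ does not depend on $V_u$. We have $|V_u-\sigma|\le(1+|V_u|)(1+|\sigma|)$, and $\E_\Q\log(1+|\sigma|)\le C$ by \eqref{eq:apriori}. Therefore
\[
\E_\Q\log|G^\Lambda(0,x)|\ge\E_\Q\log|G^{\Lambda\setminus\{u\}}(0,x)|-C.
\]
Delete in this way all sites of $\Lambda\setminus\pi$ adjacent to $\pi$; there are at most $2dl$ of them. The remaining entry has modulus $1/|\det H_\pi|\ge\prod_{u\in\pi}(3V_u)^{-1}$. Thus
\[
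\E_\Q\log|G^\Lambda(0,x)|\ge-\sum_{u\in\pi}\E_\Q\log V_u-Cl.
\]
On the support of $\Q$ we have $d\Q/d\PP=\prod_{u\in\pi}2\lambda/(V_u\log\lambda)$. For every $s<1$, Jensen's inequality gives
\[
\log\E|G^\Lambda(0,x)|^s\ge s\,\E_\Q\log|G^\Lambda(0,x)|-\E_\Q\log\frac{d\Q}{d\PP}\ge-l\,(\log\lambda-\log\log\lambda+C).
\]
By \eqref{eq:vol} the same bound holds for $\log M_s(x;0)$. Theorem \ref{thm:mu}(b) and the limit $s\uparrow1$ now give
\[
\gamma_1(x)\le\mu_1(x;0)\le(\log\lambda-\log\log\lambda+C)\,|x|_1.\qedhere
\]
\end{proof}

\end{document}
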